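# The Lindelöf number and the Menger property are determined by the topology of $C_p(X)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that if $C_p(Y)$ is homeomorphic to a subspace of $C_p(X)$, then the Lindelöf number of $Y$ is at most that of $X$, and each of the properties of Menger, Rothberger, Hurewicz and Scheepers passes from $X$ to $Y$. The same holds after multiplying both spaces by an arbitrary third space. In particular, all these properties are $t$-invariant. This solves Arhangel'skii's problem on the Menger property and removes the linearity assumption from theorems of Velichko, Bouziad, Zdomskyy and Krupski.

## 1. Introduction

All spaces are nonempty and Tychonoff. $C_p(X)$ is the space of continuous real-valued functions on $X$ with the topology of pointwise convergence. Spaces $X$ and $Y$ are *$t$-equivalent*, *$u$-equivalent* or *$l$-equivalent* if $C_p(X)$ and $C_p(Y)$ are, respectively, homeomorphic, uniformly homeomorphic or linearly homeomorphic. Properties preserved by these relations are called $t$-, $u$- and $l$-invariant.

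The *Lindelöf number* $\ell(P)$ is the least infinite cardinal $\kappa$ such that every open cover of $P$ has a subcover of size at most $\kappa$. Each of the following four properties of a space $P$ requires that, for every sequence $(\mathcal U_n)_{n\in\omega}$ of open covers, there are finite families $\mathcal V_n\subseteq\mathcal U_n$ satisfying the stated condition.

* **Menger:** each point lies in $\bigcup\mathcal V_n$ for some $n$.
* **Rothberger:** the same, with $|\mathcal V_n|=1$ for all $n$.
* **Scheepers:** each finite subset of $P$ is contained in $\bigcup\mathcal V_n$ for some $n$.
* **Hurewicz:** each point lies in $\bigcup\mathcal V_n$ for all but finitely many $n$.

Each of them implies the Lindelöf property. A space is *projectively* $\mathcal P$ if all its separable metrizable continuous images have the property $\mathcal P$.

### The problems

Arhangel'skii asked whether the Menger property is $t$-invariant ([3, Problem II.2.8], [17, Problem 4.2.12]; see [7]). The same question for the Hurewicz and Rothberger properties appears in [9, Question 1]. Behind these lies the long-standing question of whether the Lindelöf property is $t$-invariant. To my knowledge, even its $u$-invariance was unknown.

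### The best previous results

* Velichko [18] proved that the Lindelöf property is $l$-invariant. Bouziad [4] extended this to the Lindelöf number.
* Arbit proved that Lindelöf numbers greater than the continuum are $u$-invariant [2]. He also treated all Lindelöf numbers for a restricted class of uniform homeomorphisms [1].
* Zdomskyy [19] proved that the Hurewicz property is $l$-invariant, and that the Menger property is $l$-invariant if $\mathfrak u<\mathfrak g$. After a partial result of Sakai [13], Krupski [7] proved in ZFC that the Menger, projectively Menger and projectively Hurewicz properties are $l$-invariant.
* Osipov [10] proved that the projectively Hurewicz property is $t$-invariant.
* The topology of $C_p(X)$ is known to determine whether *all finite powers* of $X$ are Lindelöf (Arhangel'skii–Pytkeev), Menger (Arhangel'skii) or Rothberger (Sakai); see [3, Chapter II] and [12]. Okunev's structure theorem [8] likewise describes $Y$ in terms of the finite powers of $X$. These results do not answer the questions above, since the properties need not pass to squares.

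### New results

**Theorem A.** *Suppose that $C_p(Y)$ is homeomorphic to a subspace of $C_p(X)$. Let $Z$ be any space, and let $\mathcal P$ be the Menger, Rothberger, Hurewicz or Scheepers property.*

1. *$\ell(Y\times Z)\le \ell(X\times Z)$.*
2. *If $X\times Z$ has $\mathcal P$, then $Y\times Z$ has $\mathcal P$.*
3. *If $X$ is projectively $\mathcal P$, then $Y$ is projectively $\mathcal P$.*

Taking $Z$ to be a point answers all the questions above.

**Corollary B.** *The Lindelöf number is $t$-invariant. So are the Menger, Rothberger, Hurewicz and Scheepers properties and their projective versions.*

The projectively Hurewicz case of Corollary B is Osipov's theorem. Section 7 gives consequences for individual finite powers and for productive properties, and a formula for $\ell(Y)$ in terms of the topological space $C_p(Y)$ alone.

### Method

The use of a game in Section 4 was suggested by Krupski's paper [6] on games and hyperspaces. There the Menger property of one space is related to that of another by translating strategies of player I. A recursive construction is encoded as such a strategy, and the Menger property supplies a play that defeats it. Krupski works with the $k$-Porada game, which by Telgársky [16] is equivalent to the Menger game on the complement in a compact space. We use the Menger game directly, and our player I builds covers of $X$ out of covers of $Y$.

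The obstacle is that continuity relates a point of $Y$ to a *finite set* of points of $X$, as in [8]. This is how finite powers enter the earlier arguments. The new ingredient is Lemma 3.2: relative to any family of functions on $Y$, a *single* point of $X$ suffices. It requires a test function built from that family, and the game lets player I build these tests from her opponent's earlier moves.

## 2. Preliminaries on covers and games

In the definitions of the Menger, Rothberger and Scheepers properties, "for some $n$" can be replaced by "for infinitely many $n$". To see this, split $\omega$ into infinitely many infinite sets and apply the definition along each. We call $(\mathcal V_n)$ a *$\mathcal P$-selection* from $(\mathcal U_n)$ if it satisfies the condition for $\mathcal P$ in this stronger form. For the Hurewicz property the condition is unchanged.

An *$\omega$-cover* is an open cover such that every finite subset of the space is contained in one of its members. We allow the whole space to be a member. The following reduction is standard (cf. [14]).

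**Lemma 2.1.** *To verify $\ell(P)\le\kappa$ for an infinite cardinal $\kappa$, or any of the four properties, it suffices to consider $\omega$-covers.*

*Proof.* Except for the Rothberger property, replace each cover by the family of finite unions of its members.

For the Rothberger property, reindex the given sequence of covers as $\mathcal U_{n,m,i}$, where $n\in\omega$ and $1\le i\le m<\omega$. Then
$$\mathcal U'_n=\{U_1\cup\dots\cup U_m:\ m\ge1,\ U_i\in\mathcal U_{n,m,i}\}$$
is an $\omega$-cover. A choice of one member from each $\mathcal U'_n$ gives a choice of at most one member from each original cover, with the same union. Make the remaining choices arbitrarily. ∎

In round $n\in\omega$ of the *Menger game* on $P$, player I plays an open cover of $P$ and player II picks a finite subfamily. Player II wins if the sets he picks cover $P$. In the *Rothberger game* he picks one set in each round.

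We use the theorems of Hurewicz [5] and Pawlikowski [11], for which see also [15]: *a space is Menger (respectively, Rothberger) if and only if player I has no winning strategy in the Menger (respectively, Rothberger) game on it.* They have the following well-known consequence.

**Lemma 2.2.** *Let $P$ be Menger (Rothberger), and let $\sigma$ be a strategy of player I in the corresponding game. Then there is a play according to $\sigma$ in which every point is covered by player II in infinitely many rounds.*

*Proof.* Both properties are preserved by countable unions, so $P\times\omega$ has the property. Define a strategy on $P\times\omega$ as follows. When $\sigma$ prescribes $\mathcal W$, play $\{W\times\{j\}:W\in\mathcal W,\ j\in\omega\}$, and pass to $\sigma$ the projections to $P$ of the sets picked by II.

In some play according to this strategy, II covers $P\times\omega$. In each round his sets meet only finitely many levels $P\times\{j\}$. Hence the projected play is as required. ∎

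## 3. Embeddings of function spaces

Let $\mathbb I\subseteq C_p(Y)$ be the subspace of functions with values in $[0,1]$. Write $\mathbf 0$ for the zero function and $\operatorname{coz}v=\{y:v(y)>0\}$ for $v\in\mathbb I$. Throughout Sections 3–6 we assume the hypothesis of Theorem A and fix a homeomorphic embedding
$$T:\mathbb I\to C_p(X).$$

For a finite set $H\subseteq\mathbb I$, a number $n\in\omega$ and a function $v\in\mathbb I$, put
$$O(H,n,v)=\{x\in X:\ |T(hv)(x)-T(h)(x)|<2^{-n}\text{ for all }h\in H\},$$
where $hv$ is the pointwise product. This set is open in $X$.

**Lemma 3.1.** *For every $x\in X$, finite $H\subseteq\mathbb I$ and $n\in\omega$, there is a finite $G\subseteq Y$ such that $x\in O(H,n,v)$ whenever $v\in\mathbb I$ equals $1$ on $G$.*

*Proof.* The map $g\mapsto T(g)(x)$ is continuous at each $h\in H$. So there is a finite $G_h\subseteq Y$ such that $|T(g)(x)-T(h)(x)|<2^{-n}$ whenever $g\in\mathbb I$ agrees with $h$ on $G_h$. Let $G=\bigcup_{h\in H}G_h$. If $v=1$ on $G$, then $hv$ agrees with $h$ on $G_h$ for each $h\in H$. ∎

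For $D\subseteq\mathbb I$ and $n\in\omega$, let
$$\mathcal H_n(D)=\{\max(0,\,1-v_1-\dots-v_m):\ 0\le m\le n,\ v_1,\dots,v_m\in D\},$$
and let $\mathcal H(D)=\bigcup_n\mathcal H_n(D)\subseteq\mathbb I$. Repetitions among the $v_i$ are allowed, and $m=0$ gives the constant function $1$. If $D$ is finite, so is $\mathcal H_n(D)$. In general, $|\mathcal H(D)|\le|D|+\aleph_0$.

**Lemma 3.2 (one point suffices).** *For every $D\subseteq\mathbb I$ and $y\in Y$ there are $x\in X$, $h\in\mathcal H(D)$ and $k\in\omega$ such that, for all $v\in D$,*
$$|T(hv)(x)-T(h)(x)|<2^{-k}\quad\Longrightarrow\quad v(y)>0.$$

*Proof.* Since $T^{-1}$ is continuous at $T(\mathbf 0)$, there are a finite $F\subseteq X$ and $k\in\omega$ such that, for $g\in\mathbb I$,
$$|T(g)(x)-T(\mathbf 0)(x)|<2\cdot2^{-k}\text{ for all }x\in F\quad\Longrightarrow\quad g(y)<1.\tag{1}$$
Since $T$ is continuous at $\mathbf 0$, there is a finite $G\subseteq Y$ such that, for $g\in\mathbb I$,
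$$g=0\text{ on }G\quad\Longrightarrow\quad|T(g)(x)-T(\mathbf 0)(x)|<2^{-k}\text{ for all }x\in F.\tag{2}$$

Put
$$D_y=\{v\in D:v(y)=0\},\qquad G_0=\{p\in G:\ v(p)>0\text{ for some }v\in D_y\}.$$
For each $p\in G_0$, take a member of $D_y$ that is positive at $p$ and repeat it sufficiently often. As $G_0$ is finite, this gives $v_1,\dots,v_m\in D_y$ with $v_1+\dots+v_m\ge1$ on $G_0$. If $G_0$ is empty, take $m=0$. Let
$$h=\max(0,\,1-v_1-\dots-v_m)\in\mathcal H(D).$$
Then $h=0$ on $G_0$ and $h(y)=1$. By (1), there is $x\in F$ with
$$|T(h)(x)-T(\mathbf 0)(x)|\ge2\cdot2^{-k}.\tag{3}$$

Now let $v\in D_y$ be arbitrary. The function $h$ vanishes on $G_0$, and $v$ vanishes on $G\setminus G_0$ by the definition of $G_0$. Hence $hv$ vanishes on $G$, and (2) gives
$$|T(hv)(x)-T(\mathbf 0)(x)|<2^{-k}.$$
Together with (3), this yields $|T(hv)(x)-T(h)(x)|>2^{-k}$. This proves the contrapositive of the required implication. ∎

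We now restate the two lemmas in terms of covers. Let $\mathcal U$ be an $\omega$-cover of $Y\times Z$. A *$\mathcal U$-box* is a triple $b=(v_b,W_b,U_b)$ such that $v_b\in\mathbb I$, the set $W_b$ is open in $Z$, $U_b\in\mathcal U$, and
$$\operatorname{coz}v_b\times W_b\subseteq U_b.$$
For finite $H\subseteq\mathbb I$ and $n\in\omega$, the box $b$ determines the open set
$$b[H,n]=O(H,n,v_b)\times W_b\subseteq X\times Z.$$

**Lemma 3.3.**

(a) *For each $\omega$-cover $\mathcal U$ of $Y\times Z$, finite $H\subseteq\mathbb I$ and $n\in\omega$, the sets $b[H,n]$, where $b$ ranges over the $\mathcal U$-boxes, cover $X\times Z$.*

(b) *For every $D\subseteq\mathbb I$ and $y\in Y$ there are $x\in X$, $h\in\mathcal H(D)$ and $k\in\omega$ with the following property. If $b$ is a box for any $\omega$-cover, $v_b\in D$, the finite set $H\subseteq\mathbb I$ contains $h$, and $n\ge k$, then for all $z\in Z$,*
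$$(x,z)\in b[H,n]\quad\Longrightarrow\quad(y,z)\in U_b.$$

*Proof.* (a) Given $(x,z)$, take $G$ from Lemma 3.1 and $U\in\mathcal U$ containing $G\times\{z\}$. Since $G$ is finite, there are open sets $V\supseteq G$ and $W\ni z$ with $V\times W\subseteq U$. By complete regularity, some $v\in\mathbb I$ equals $1$ on $G$ and $0$ outside $V$. Then $b=(v,W,U)$ is a $\mathcal U$-box and $(x,z)\in b[H,n]$.

(b) Take $x,h,k$ from Lemma 3.2. If $(x,z)\in b[H,n]$, then $z\in W_b$ and
$$|T(hv_b)(x)-T(h)(x)|<2^{-n}\le2^{-k}.$$
Thus $v_b(y)>0$, and $(y,z)\in\operatorname{coz}v_b\times W_b\subseteq U_b$. ∎

## 4. The Menger and Rothberger properties

*Proof of Theorem A(2) for these two properties.* Suppose that $X\times Z$ is Menger (Rothberger). Let $(\mathcal U_n)$ be a sequence of $\omega$-covers of $Y\times Z$. We define a strategy of player I in the Menger (Rothberger) game on $X\times Z$. The reply of II in round $n$ will be recorded as a finite set $B_n$ of $\mathcal U_n$-boxes.

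At the start of round $n$, put
$$D_n=\{v_b:\ b\in B_0\cup\dots\cup B_{n-1}\},\qquad H_n=\mathcal H_n(D_n).$$
Both sets are finite. Player I plays
$$\{b[H_n,n]:\ b\text{ is a }\mathcal U_n\text{-box}\},$$
which is an open cover by Lemma 3.3(a). For each set picked by II, record one box that produces it, using a fixed well-ordering of the boxes. The recorded boxes form $B_n$. In the Rothberger game, $|B_n|=1$.

By Lemma 2.2, there is a play according to this strategy in which every point of $X\times Z$ is covered in infinitely many rounds. Fix such a play and let
$$\mathcal V_n=\{U_b:b\in B_n\}\subseteq\mathcal U_n,\qquad D=\bigcup_nD_n.$$
The sets $H_n$ increase, and their union is $\mathcal H(D)$.

Let $(y,z)\in Y\times Z$. Apply Lemma 3.3(b) to $D$ and $y$ to obtain $x,h,k$. For all sufficiently large $n$ we have $h\in H_n$ and $n\ge k$. The point $(x,z)$ is covered in some such round $n$, so $(x,z)\in b[H_n,n]$ for some $b\in B_n$. Since $v_b\in D$, we get $(y,z)\in U_b$.

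Thus $\bigcup_n\mathcal V_n$ covers $Y\times Z$. By Lemma 2.1, $Y\times Z$ is Menger (Rothberger). ∎

## 5. The Lindelöf number

Instead of following one play, we now close off under all the tests that player I could make.

**Lemma 5.1.** *Let $\kappa=\ell(X\times Z)$, and let $(\mathcal U_n)$ be a sequence of $\omega$-covers of $Y\times Z$. There is $D\subseteq\mathbb I$ with $|D|\le\kappa$ such that, for every finite $H\subseteq\mathcal H(D)$ and $n\in\omega$, there is a family $B(H,n)$ of at most $\kappa$ many $\mathcal U_n$-boxes satisfying*
$$\{v_b:b\in B(H,n)\}\subseteq D\qquad\text{and}\qquad\bigcup_{b\in B(H,n)}b[H,n]=X\times Z.$$

*Proof.* By Lemma 3.3(a) and the definition of $\kappa$, for every finite $H\subseteq\mathbb I$ and every $n$ we can fix a family $B(H,n)$ of at most $\kappa$ many $\mathcal U_n$-boxes whose sets $b[H,n]$ cover $X\times Z$. Define $D_0=\emptyset$ and
$$D_{j+1}=D_j\cup\{v_b:\ b\in B(H,n),\ n\in\omega,\ H\subseteq\mathcal H(D_j)\text{ finite}\}.$$
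By induction, $|D_j|\le\kappa$ for all $j$. Put $D=\bigcup_{j\in\omega}D_j$. Every finite $H\subseteq\mathcal H(D)$ is contained in some $\mathcal H(D_j)$, and then $v_b\in D_{j+1}$ for all $b\in B(H,n)$. ∎

*Proof of Theorem A(1).* Let $\mathcal U$ be an $\omega$-cover of $Y\times Z$. Apply Lemma 5.1 with $\mathcal U_n=\mathcal U$ for all $n$. The family
$$\mathcal V=\{U_b:\ b\in B(\{h\},k),\ h\in\mathcal H(D),\ k\in\omega\}\subseteq\mathcal U$$
has size at most $\kappa$.

Given $(y,z)\in Y\times Z$, take $x,h,k$ from Lemma 3.3(b) for $D$ and $y$. There is $b\in B(\{h\},k)$ with $(x,z)\in b[\{h\},k]$. Since $v_b\in D$, we have $(y,z)\in U_b$. So $\mathcal V$ covers $Y\times Z$, and $\ell(Y\times Z)\le\kappa$ by Lemma 2.1. ∎

## 6. The Hurewicz, Scheepers and projective properties

Let $(\mathcal W_n)$ and $(\mathcal U_n)$ be sequences of open covers of $X\times Z$ and $Y\times Z$, respectively. Say that $(\mathcal W_n)$ *controls* $(\mathcal U_n)$ if there are maps $r_n:\mathcal W_n\to\mathcal U_n$ with the following property: for every $y\in Y$ there are $x(y)\in X$ and $N(y)\in\omega$ such that
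$$(x(y),z)\in R\ \Longrightarrow\ (y,z)\in r_n(R)\qquad\text{for all }n\ge N(y),\ R\in\mathcal W_n,\ z\in Z.$$

**Lemma 6.1.** *Let $\mathcal P$ be any of the four properties. If $(\mathcal W_n)$ controls $(\mathcal U_n)$ and admits a $\mathcal P$-selection, then $(\mathcal U_n)$ admits a $\mathcal P$-selection.*

*Proof.* Let $(\mathcal A_n)$ be a $\mathcal P$-selection from $(\mathcal W_n)$, and put $\mathcal V_n=\{r_n(R):R\in\mathcal A_n\}$. This family is finite, and it is a singleton if $\mathcal A_n$ is.

For a finite $S\subseteq Y\times Z$, let $S'=\{(x(y),z):(y,z)\in S\}$. Then $S'$ is finite, and it is a singleton if $S$ is. For all sufficiently large $n$,
$$S'\subseteq\bigcup\mathcal A_n\quad\Longrightarrow\quad S\subseteq\bigcup\mathcal V_n.$$
So if the left side holds for infinitely many $n$, or for all but finitely many $n$, the same is true of the right side. This covers all four cases. ∎

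*Proof of Theorem A(2) for the Hurewicz and Scheepers properties.* Suppose that $X\times Z$ has $\mathcal P$. In particular, it is Lindelöf. Given $\omega$-covers $\mathcal U_n$ of $Y\times Z$, Lemma 5.1 provides a countable set $D$ and families $B(H,n)$. Write the countable set $\mathcal H(D)$ as an increasing union of finite sets $H_n$, and consider the open covers
$$\mathcal W_n=\{b[H_n,n]:\ b\in B(H_n,n)\}$$
of $X\times Z$. For $R\in\mathcal W_n$, choose $b\in B(H_n,n)$ with $R=b[H_n,n]$ and set $r_n(R)=U_b$.

Given $y\in Y$, take $x,h,k$ from Lemma 3.3(b). Let $x(y)=x$, and choose $N(y)\ge k$ with $h\in H_{N(y)}$. These choices show that $(\mathcal W_n)$ controls $(\mathcal U_n)$. By Lemmas 6.1 and 2.1, $Y\times Z$ has $\mathcal P$. ∎

This argument applies to all four properties. It therefore also gives a second proof of the results of Section 4, independent of the theorems of Hurewicz and Pawlikowski.

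*Proof of Theorem A(3).* Let $X$ be projectively $\mathcal P$. If $f:Y\to M$ is a continuous surjection, then $g\mapsto g\circ f$ embeds $C_p(M)$ in $C_p(Y)$, and hence in $C_p(X)$. We may therefore assume that $Y$ is separable metrizable, and we must show that $Y$ has $\mathcal P$. We take $Z$ to be a point and omit it from the notation.

Fix a countable base of $Y$ closed under finite unions. For each pair $V,V'$ of its members with $\overline V\subseteq V'$, choose a function in $\mathbb I$ equal to $1$ on $V$ and to $0$ outside $V'$. Let $D$ be the countable set of these functions. Whenever a finite set $G$ is contained in an open set $U\subseteq Y$, some $v\in D$ equals $1$ on $G$ and satisfies $\operatorname{coz}v\subseteq U$. Write $\mathcal H(D)$ as an increasing union of finite sets $H_n$.

Given $\omega$-covers $\mathcal U_n$ of $Y$, let
$$\mathcal W_n=\{O(H_n,n,v):\ v\in D,\ \operatorname{coz}v\subseteq U\text{ for some }U\in\mathcal U_n\}.$$
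By Lemma 3.1 and the choice of $D$, each $\mathcal W_n$ covers $X$. For $R\in\mathcal W_n$, choose $v$ and $U$ witnessing its membership and set $r_n(R)=U$. As in the preceding proof, Lemma 3.3(b) shows that $(\mathcal W_n)$ controls $(\mathcal U_n)$.

The set $C=\mathcal H(D)\cup\{hv:h\in\mathcal H(D),\ v\in D\}$ is countable. Define a continuous map
$$e:X\to\mathbb R^C,\qquad e(x)=(T(g)(x))_{g\in C}.$$
Each member of each $\mathcal W_n$ is, by its definition, the preimage under $e$ of an open subset of $e(X)$. For each $n$, these open subsets cover $e(X)$.

The space $e(X)$ is separable metrizable, so it has $\mathcal P$. Pulling back a $\mathcal P$-selection gives a $\mathcal P$-selection from $(\mathcal W_n)$. By Lemmas 6.1 and 2.1, $Y$ has $\mathcal P$. ∎

This completes the proof of Theorem A and Corollary B.

## 7. Consequences and sharpness

In this section, $\mathcal P$ is the Lindelöf, Menger, Rothberger, Hurewicz or Scheepers property. A space is *productively* $\mathcal P$ if its product with every space having $\mathcal P$ has $\mathcal P$.

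**Corollary 7.1.** *Suppose that $C_p(Y)$ embeds in $C_p(X)$.*

(a) *For each $n\ge1$ we have $\ell(Y^n)\le\ell(X^n)$, and if $X^n$ has $\mathcal P$, then so does $Y^n$.*

(b) *If $X$ is productively $\mathcal P$, then so is $Y$.*

*Proof.* For (a), replace the factors one at a time, applying Theorem A with $Z=Y^j\times X^{n-j-1}$ for $j=0,\dots,n-1$. Part (b) is immediate from Theorem A. ∎

The Arhangel'skii–Pytkeev theorem recovers $\sup_n\ell(X^n)$ from the topology of $C_p(X)$. By (a), that topology determines every term of the sequence $\ell(X),\ell(X^2),\dots$.

We can also express $\ell(Y)$ directly in terms of $C_p(Y)$. For a space $C$, call a nonempty subspace $E\subseteq C_p(C)$ *generating* if the topology of $C$ is the coarsest one making all members of $E$ continuous. This notion refers only to the topology of $C$.

**Corollary 7.2.** *Let $C=C_p(Y)$. Then*
$$\ell(Y)=\min\{\ell(E):\ E\subseteq C_p(C)\text{ is generating}\}.$$
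*Moreover, $Y$ has $\mathcal P$ if and only if some generating $E\subseteq C_p(C)$ has $\mathcal P$.*

*Proof.* The evaluations at points of $Y$ form a generating subspace homeomorphic to $Y$. Conversely, if $E$ is generating, then the map sending $c\in C$ to the function $e\mapsto e(c)$ embeds $C$ in $C_p(E)$. Apply Theorem A with $X=E$. ∎

**Remark 7.3.** In Theorem A(1) and (2), continuity is needed in both directions, even for linear maps.

* Let $Y$ be the Niemytzki plane and $X$ a countable dense subspace. Restriction is a continuous linear injection $C_p(Y)\to C_p(X)$.
* Let $Y=\omega_1$ and $X=\omega_1+1$, with the order topologies. Restriction is a continuous linear bijection $C_p(X)\to C_p(Y)$.

In both examples $X$ has all five properties, while $Y$ is not Lindelöf.
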